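# A short proof of well-posedness for time-dependent wave equations on graded groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ruzhansky and Taranto on the equation $u_{tt}+a(t)\mathcal Ru=0$, where $\mathcal R$ is a positive Rockland operator. All four cases follow from one scalar energy, in which $a$ is replaced by its Taylor polynomials on $N$ equal intervals. The proof needs neither a Glaeser-type inequality nor the Colombini–Jannelli–Spagnolo lemma on roots of non-negative functions. The Gevrey range printed in the fourth case of the original statement is too large, and we determine exactly which part of it is true.

## 1. Introduction

### The theorem

Let $G$ be a graded Lie group, $\mathcal R$ a positive Rockland operator of homogeneous degree $\nu$, and $T>0$. Consider

$$
u_{tt}+a(t)\mathcal Ru=0\quad(0\le t\le T),\qquad u(0)=u_0,\quad u_t(0)=u_1. \tag{1}
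$$

We identify $\mathcal R$ with its non-negative self-adjoint extension on $L^2(G)$ [FR, Proposition 4.1.15]. The Sobolev space $H^s$ has norm $\|(1+\mathcal R)^{s/\nu}f\|_{L^2}$. It is the domain of $(1+\mathcal R)^{s/\nu}$ if $s\ge0$, and the completion of $L^2$ if $s<0$. The Gevrey spaces are

$$
\mathcal G^{s,A}=\{f\in L^2:\ \|e^{A\mathcal R^{1/(2s)}}f\|_{L^2}<\infty\},\qquad \mathcal G^s=\bigcup_{A>0}\mathcal G^{s,A}.
$$

Their elements are smooth, because $\bigcap_sH^s\subset C^\infty(G)$. For these standard facts about $H^s$, see [FR, §4.4].

**Theorem 1.**

*Case 1. Let $a$ be Lipschitz with $a\ge a_0>0$, and let $s\in\mathbb R$. For $(u_0,u_1)\in H^{s+\nu/2}\times H^s$, problem (1) has a unique solution in $C([0,T];H^{s+\nu/2})\cap C^1([0,T];H^s)$, and*

$$
\|u(t)\|_{H^{s+\nu/2}}^2+\|u_t(t)\|_{H^s}^2\le C\big(\|u_0\|_{H^{s+\nu/2}}^2+\|u_1\|_{H^s}^2\big). \tag{2}
$$

*In each of the following cases, for $u_0,u_1\in\mathcal G^s$, problem (1) has a unique solution in $C^2([0,T];\mathcal G^s)$.*

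- *Case 2: $a\in C^\alpha$, $0<\alpha<1$, $a\ge a_0>0$, and $1\le s<1+\frac{\alpha}{1-\alpha}$.*
- *Case 3: $a\in C^l$, $l\ge2$, $a\ge0$, and $1\le s<1+\frac l2$.*
- *Case 4: $a\in C^\alpha$, $0<\alpha<2$, $a\ge0$, and $1\le s<1+\frac\alpha2$.*

*More precisely, data in $\mathcal G^{s,A}$ give $u\in C^2([0,T];\mathcal G^{s,B})$ for every $0<B<A$.*

This is [RT, Theorem 1.1] with **one necessary correction**. The arXiv text of [RT] prints $s<1+\alpha$ in Case 4. Its proof (§3.4) begins by changing the hypothesis to $a\in C^{2\alpha}$, and the exponent is never changed back. What is argued there is therefore Case 4 as stated above. The printed range is false: in Section 4 we prove it for $s\le1+\alpha/2$ and disprove it for all $s>1+\alpha/2$.

### Previous proofs

For the Laplacian on $\mathbb R^n$, Case 1 is classical and Case 2 is due to Colombini, De Giorgi and Spagnolo [CDS]. Cases 3 and 4, with the optimality of their exponents, are due to Colombini, Jannelli and Spagnolo [CJS].

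The proof on graded groups in [RT] uses the group Fourier transform and the discreteness of the spectra of the operators $\pi(\mathcal R)$. It then treats the four cases separately, with a symmetriser, a quasi-symmetriser and two regularised diagonalisations. The key integral estimate in Case 3 is quoted from [KS, Lemma 2].

The simplest earlier route I know is the Hilbert space form of [CDS, CJS], recalled for example in [GG2, §2]. It combines the spectral theorem with scalar approximate energies. Rough coefficients are mollified. For smoother degenerate coefficients it rests on the *root lemma* [CJS, Lemma 1]: if $a\ge0$ is of class $C^r$, $r\ge1$, then $a^{1/r}$ is absolutely continuous.

That lemma is the hard step, since the zeros and critical points of $a$ may accumulate. A later proof of it goes through higher-order Glaeser inequalities [GG1]. The recent unified treatment of approximate energies in [GG3] assumes strict hyperbolicity, and [GGR] treats degeneracy caused by a monotone factor. Neither covers Cases 3 and 4.

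### What is new

The contribution is a proof that dispenses with the root lemma and treats all four cases by one construction. We replace $a$ by a positive piecewise polynomial $b$ with $N$ pieces. However much $a$ oscillates, $b$ has only $O(N)$ monotone arcs, so the variation of $\log b$ is $O(N\log N)$. The logarithm is harmless because the upper bounds on $s$ are strict.

The complete proof is in Sections 2 and 3. It uses only Taylor's formula, Gronwall's inequality and the spectral theorem.

The approximate energy comes from [CDS, CJS]. When $a\ge a_0>0$, our argument is theirs with a step function in place of a mollification. Counting monotone arcs is the classical device for analytic coefficients (see [CJS]). Transferring such counts to $C^r$ functions through Taylor polynomials is in the spirit of Yomdin [Y]. I have not found this combination in the literature on (1).

**Notation.** For $r>0$ put $d=\lceil r\rceil-1$. We write $a\in\mathrm{Lip}^r$ if $a\in C^d([0,T])$ and, for some $L>0$,

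$$
|a^{(d)}(t)-a^{(d)}(t')|\le L|t-t'|^{r-d}.
$$

In Cases 1–4 this holds with $r=1,\alpha,l,\alpha$ respectively. Constants $C$ never depend on $\beta$, $N$, $t$ or the solution.

## 2. The scalar estimate

**Lemma 2.** *Let $0\le a\in\mathrm{Lip}^r$ and $\beta\ge0$. Let $v$ solve*

$$
v''+\beta^2a(t)v=0, \tag{3}
$$

*and put $W=|v'|^2+(1+\beta^2)|v|^2$. Then $W(t)\le K(\beta)W(0)$ on $[0,T]$, where*

- *(i) $K(\beta)=C\exp(C\beta^{1-r})$ if $r\le1$ and $a\ge a_0>0$;*
- *(ii) $K(\beta)=C\exp\big(C\beta^{2/(r+2)}\log(2+\beta)\big)$ in general.*

*Proof.* For $\beta\le1$ we have $W'\le CW$, so assume $\beta\ge1$.

Cut $[0,T]$ into $N$ equal intervals and put $\varepsilon=L(T/N)^r$. On each closed interval, $a$ differs by at most $\varepsilon$ from its Taylor polynomial of degree $d$ at the left endpoint. Let $b$ be the right-continuous function obtained by adding $2\varepsilon$ to these polynomials. Then

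$$
a+\varepsilon\le b\le a+3\varepsilon. \tag{4}
$$

Put $E=|v'|^2+\beta^2b|v|^2$. Inside each interval,

$$
E'=\beta^2b'|v|^2+2\beta^2(b-a)\operatorname{Re}(v'\bar v)\le\Big(\frac{|b'|}{b}+\beta\frac{|b-a|}{\sqrt b}\Big)E. \tag{5}
$$

At a jump from $b_-$ to $b_+$, the energy is multiplied by at most $\exp|\log b_+-\log b_-|$. Writing $\operatorname{Var}$ for total variation on $[0,T]$, jumps included, we get

$$
E(t)\le E(0)\exp\Big(\operatorname{Var}(\log b)+\frac{3T\beta\varepsilon}{\sqrt{\inf b}}\Big). \tag{6}
$$

(i) Take $N=\lceil\beta\rceil$. Here $d=0$, so $b\ge a_0$ is a step function with jumps of size at most $\varepsilon$. The exponent in (6) is at most $C(N+\beta)\varepsilon\le C\beta^{1-r}$, and $C^{-1}W\le E\le CW$.

(ii) Take $N=\lceil\beta^{2/(r+2)}\rceil$. Since $\varepsilon\le b\le C$, the values of $\log b$ lie in an interval of length $C\log(2N)$. The graph of $b$ consists of at most $(d+1)N$ monotone arcs and fewer than $N$ jumps. Hence

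$$
\operatorname{Var}(\log b)\le CN\log(2N).
$$

The other term in (6) is at most $3T\beta\sqrt\varepsilon\le C\beta N^{-r/2}\le CN$. Finally, $E\le CW$ and $W\le CN^rE$. Thus $W(t)\le Ce^{CN\log(2N)}W(0)$. ∎

## 3. Proof of Theorem 1

By the spectral theorem [RS, Theorem VIII.4], there is a unitary map $f\mapsto\hat f$ from $L^2(G)$ onto some $L^2(X)$ that turns $\mathcal R$ into multiplication by $\beta(\xi)^2$, with $\beta\ge0$ measurable. Put $\mu=(1+\beta^2)^{1/2}$. Then $H^s$ and $\mathcal G^{s,A}$ become the weighted $L^2$ spaces with norms $\|\mu^{2s/\nu}\hat f\|$ and $\|e^{A\beta^{1/s}}\hat f\|$.

**Existence.** For each $\xi$, let $\hat u(\cdot,\xi)$ solve (3) with $\beta=\beta(\xi)$ and data $\hat u_0(\xi),\hat u_1(\xi)$. This function is measurable in $\xi$, since solutions of (3) depend continuously on $\beta$ and the data. Lemma 2 and the equation give

$$
\sup_t\big(|\hat u_t|^2+\mu^2|\hat u|^2\big)\le K(\beta)\big(|\hat u_1|^2+\mu^2|\hat u_0|^2\big),\qquad|\hat u_{tt}|\le C\mu^2|\hat u|. \tag{7}
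$$

In Case 1, $K$ is constant by (i). Multiplying (7) by $\mu^{4s/\nu}$ and integrating gives (2).

In Case 2, the hypothesis on $s$ says $1-r<1/s$. In Cases 3 and 4, it says $2/(r+2)<1/s$. So in all three cases

$$
\log K(\beta)=o(\beta^{1/s})\qquad(\beta\to\infty). \tag{8}
$$

Choose $A$ with $u_0,u_1\in\mathcal G^{s,A}$, and let $0<B<A$. By (8), $\mu^4K(\beta)e^{2B\beta^{1/s}}\le Ce^{2A\beta^{1/s}}$. Therefore

$$
e^{2B\beta^{1/s}}\sup_t\big(|\hat u|^2+|\hat u_t|^2+|\hat u_{tt}|^2\big)\le Ce^{2A\beta^{1/s}}\big(|\hat u_0|^2+|\hat u_1|^2\big)\in L^1(X).
$$

In every case the majorants are independent of $t$. Dominated convergence gives the stated continuity and differentiability, and shows that $u$ solves (1). In Case 1 the equation holds in $H^{s-\nu/2}$.

**Uniqueness.** Let $u\in C^1([0,T];H^\sigma)$ be any solution, for any real $\sigma$. Then $\mathbf 1_{\{\beta\le n\}}\hat u$ solves a linear ordinary differential equation in $L^2(X)$ with the bounded coefficient $a(t)\beta^2\mathbf 1_{\{\beta\le n\}}$. It is thus determined by its initial data. Letting $n\to\infty$ shows that $\hat u$ is the function constructed above. ∎

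## 4. Complements: the exact range in Case 4

Nothing in this section is needed for Theorem 1. We settle the rest of the range printed in [RT], and recover the endpoint statements made there after the theorem.

**Theorem 3.** *Let $r>0$ and $G\ne\{e\}$.*

*(a) If $0\le a\in\mathrm{Lip}^r$, the Gevrey conclusion of Theorem 1 also holds for $s=1+r/2$, for every $T$.*

*(b) There are $0\le a\in C^r([0,T])$ and data belonging to $\mathcal G^s$ for every $s>1+r/2$, such that (1) has no solution in $C^1([0,T];L^2)$.*

For $r\ge1$, part (a) can also be deduced from the root lemma. The direct proof below uses Rolle's theorem much as [GG1] does. Part (b) follows the resonance scheme of [CDS, CJS]. Throughout, $\theta=2/(r+2)$.

### Proof of (a)

By Section 3, it suffices to show that the best constant $K(\beta)$ in Lemma 2 satisfies $\log K(\beta)=o(\beta^\theta)$.

*Counting upcrossings.* An upcrossing of the band $(y,y+\eta)$ is an interval $[t',t'']$ with $a(t')=y$, $a(t'')=y+\eta$, and $y<a<y+\eta$ in between. Upcrossings of a band are disjoint, and their number $U$ is finite by uniform continuity. Put $\gamma=\min(r,1)$, and let $m$ be the measure of $\{y<a<y+\eta\}$. We claim that

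$$
U\le d+C\eta^{-1/r}m^{\gamma/r}. \tag{9}
$$

Arrange consecutive upcrossings in groups of $d+1$, with at most $d$ left over. Suppose a group spans an interval $I$ of length $\ell$, and its first upcrossing has length $\ell_1$. Then

$$
\eta\le L\,\ell^{\,r-\gamma}\ell_1^{\gamma}.
$$

For $d=0$ this is the Hölder condition. For $d\ge1$, the function $a$ takes the value $y$ at $d+1$ points of $I$, so each of $a',\dots,a^{(d)}$ vanishes somewhere in $I$. Hence $|a^{(d)}|\le L\ell^{r-d}$ on $I$. Repeated integration gives $|a'|\le L\ell^{r-1}$, which proves the inequality.

Now take $r$-th roots and sum over the groups. Hölder's inequality, with $\sum\ell\le T$ and $\sum\ell_1\le m$, gives (9).

*The energy.* Fix $0<\kappa<1$. For $\beta\ge1$ put $h=\kappa\beta^{\theta-1}$ and $\omega=\sqrt a/h$. Define a step function $k(t)$ as follows. It starts at $\max(1,\lceil\omega(0)\rceil)$. Whenever $\omega$ reaches a positive integer other than the current value of $k$, reset $k$ to that integer. There are finitely many resets, each by $\pm1$. At all times $|\omega-k|\le1$ and $1\le k\le C/h$.

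Use the energy $E$ with $b=h^2k^2$. Between resets, (5) gives $E'\le3\beta hE=3\kappa\beta^\theta E$. A downward reset does not increase $E$.

A reset from $j$ to $j+1$ multiplies $E$ by at most $e^{2/j}$. It occurs at the end of an upcrossing of $(j^2h^2,(j+1)^2h^2)$, a band of height at least $jh^2$. Since $h^{-2/r}=\kappa^{-2/r}\beta^\theta$, estimate (9) yields

$$
E(t)\le E(0)\exp\Big(3T\kappa\beta^\theta+C\log\frac2h+C\kappa^{-2/r}\beta^\theta\sum_{j\ge1}j^{-1-1/r}m_j^{\gamma/r}\Big),
$$

where $m_j\le T$ is the measure of $\{0<a<(j+1)^2h^2\}$.

As $\beta\to\infty$, each $m_j$ tends to $0$, so the sum tends to $0$ by dominated convergence. Since $h^2\le b\le C$, passing from $E$ to $W$ costs a factor $Ch^{-2}$. Hence $\limsup\beta^{-\theta}\log K(\beta)\le3T\kappa$, and $\kappa$ is arbitrary. ∎

### Proof of (b)

*One period.* Round off the corner of $\min(t,2-2t)$ to get a smooth concave function $w$ on $[0,1]$, equal to $t$ near $0$ and to $2-2t$ near $1$. Then $\phi=-w''/w$ is smooth, non-negative and compactly supported in $(0,1)$. Extend $\phi$ periodically. Over one period, the equation $w''+\phi w=0$ sends the data $(0,1)$ to $(0,-2)$.

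*The coefficient.* By homogeneity, $\mathcal R$ is unbounded. Choose $\beta_j$, $j\ge1$, in the spectrum of $\mathcal R^{1/2}$ with $\beta_j\ge e^{j^2}$ and $\beta_{j+1}>\beta_j+2$. Put

$$
h_j=(j/\beta_j^2)^{1/(r+2)},\qquad t_j=2^{-j}T,\qquad n_j=\lfloor t_j/h_j\rfloor,\qquad I_j=[t_j,t_j+n_jh_j].
$$

The intervals $I_j$ do not overlap, and $n_j=\beta_j^{\theta+o(1)}$. Define

$$
a(t)=j^{-1}h_j^r\,\phi\big((t-t_j)/h_j\big)\ \text{ on }I_j,\qquad a=0\ \text{ elsewhere}.
$$

This function is smooth for $t>0$, and its derivatives of order at most $r$ tend to $0$ as $t\to0$. Also, $a^{(d)}$ vanishes at the ends of each $I_j$, and its $(r-d)$-Hölder constants on the $I_j$ are uniformly bounded. So $a\in C^r([0,T])$.

*Growth.* Let $\Phi(t,\beta)$ be the matrix sending $(v,v')(0)$ to $(v,v')(t)$ for solutions of (3). It is a $2\times2$ matrix of determinant one, so $\|\Phi^{-1}\|=\|\Phi\|$ in the Hilbert–Schmidt norm.

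On $I_j$ we have $\beta_j^2a=h_j^{-2}\phi((t-t_j)/h_j)$. Hence $\Phi(t_j+n_jh_j,\beta_j)\Phi(t_j,\beta_j)^{-1}$ has the eigenvalue $(-2)^{n_j}$. It follows that $\|\Phi(\tau_j,\beta_j)\|^2\ge2^{n_j}$ at one endpoint $\tau_j$ of $I_j$. By continuity, $\|\Phi(\tau_j,\beta)\|^2\ge2^{n_j-1}$ on a neighbourhood $J_j\subset(\beta_j-1,\beta_j+1)$ of $\beta_j$.

*The data.* Choose unit vectors $f_j$ with $\hat f_j$ supported in $\{\beta\in J_j\}$, and put $f=\sum_j2^{-n_j/4}f_j$. Since $n_j=\beta_j^{\theta+o(1)}$, we have $f\in\mathcal G^s$ whenever $1/s<\theta$.

Suppose that both $(f,0)$ and $(0,f)$ had solutions $u,\tilde u\in C^1([0,T];L^2)$. By the uniqueness argument of Section 3, these solutions are given by $\Phi$. At time $\tau_j$, therefore,

$$
\|u\|^2+\|u_t\|^2+\|\tilde u\|^2+\|\tilde u_t\|^2=\int_X\|\Phi(\tau_j,\beta)\|^2|\hat f|^2\ge2^{n_j/2-1}\longrightarrow\infty.
$$

This contradicts the boundedness of the left side on $[0,T]$. ∎

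### Two remarks

**The endpoint in Case 2.** Run the proof of Lemma 2(i) on $[0,\tau]$ with $\tau\le T$. The exponent is then at most $C\tau^\alpha\beta^{1-\alpha}$, with $C$ independent of $\tau$. Section 3 therefore applies to $s=1+\frac{\alpha}{1-\alpha}$ as soon as $C\tau^\alpha<2(A-B)$. This is the small-time statement noted in [RT].

**Another reading of Case 4.** The printed range $1\le s<1+\alpha$ is correct if the hypothesis is $\sqrt a\in\mathrm{Lip}^\alpha$, for any $\alpha>0$. Apply construction (4) to $\sqrt a$, call the result $c$, and take $b=c^2$. Then $|b-a|/\sqrt b\le6\varepsilon\le CN^{-\alpha}$, and again $\operatorname{Var}(\log b)\le CN\log(2N)$. With $N=\lceil\beta^{1/(1+\alpha)}\rceil$, the proof of Lemma 2(ii) gives (8) for every $s<1+\alpha$.
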